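\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\def\FF{\mathcal{F}}
\def\KK{\mathcal{K}}
\def\XX{\mathcal{X}}
\def\BB{\mathbf{B}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\let\emptyset\varnothing

\title[Tiling with monochromatic graphs of bounded degree]{Tiling with arbitrary monochromatic graphs of bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_1,F_2,\dots$ be graphs of maximum degree at most $\Delta$, where $F_i$ has $i$ vertices. We show that the vertices of any complete graph whose edges are coloured with $r$ colours can be partitioned into at most $r^{O(r\Delta)}$ monochromatic copies of these graphs. This proves a conjecture of Grinshpun and S\'ark\"ozy with the optimal dependence on $\Delta$, and removes the assumption of bipartiteness from a theorem of Gir\~ao and Janzer. For bipartite graphs we improve the bound to $r^{O(\Delta)}$, which is optimal in both parameters up to the constant in the exponent. We also extend the general result to uniform hypergraphs.
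\end{abstract}

\maketitle

\section{Introduction}

How many monochromatic subgraphs of a prescribed type are needed to partition the vertices of an edge-coloured complete graph? The classical case is that of cycles. Bessy and Thomass\'e \cite{BT} confirmed Lehel's conjecture that two cycles suffice for two colours. For $r$ colours, Erd\H os, Gy\'arf\'as and Pyber \cite{EGP} gave a bound independent of the number of vertices, and for large complete graphs this was lowered to $O(r\log r)$ in \cite{GRSS}. Many related questions are surveyed in \cite{Gy}.

Grinshpun and S\'ark\"ozy \cite{GS} replaced cycles by arbitrary graphs of bounded degree. A sequence of graphs $\FF=\{F_1,F_2,\dots\}$ is \emph{$\Delta$-bounded} if each $F_i$ has $i$ vertices and maximum degree at most $\Delta$. In an edge-coloured complete graph, a \emph{tile} is a monochromatic copy of some $F_i$, and a \emph{tiling} of a vertex set is a collection of tiles whose vertex sets partition it. The \emph{tiling number} $\tau_r(\FF)$ is the least $s$ such that the vertex set of every $r$-edge-coloured complete graph has a tiling with at most $s$ tiles.

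It was shown in \cite{GS} that $\tau_2(\FF)\leq \exp(O(\Delta\log\Delta))$ for every $\Delta$-bounded sequence, that $\tau_2(\FF)\leq\exp(O(\Delta))$ if all the $F_i$ are bipartite, and that some bipartite sequences need $\exp(\Omega(\Delta))$ tiles. The same paper proposes the following.

\begin{conjecture}[Grinshpun--S\'ark\"ozy \cite{GS}]\label{con:GS}
For each $r$ there is $C_r$ such that $\tau_r(\FF)\leq\exp(\Delta^{C_r})$ whenever $\Delta\geq2$ and $\FF$ is $\Delta$-bounded.
\end{conjecture}

Corsten and Mendon\c ca \cite{CM} proved that $\tau_r(\FF)$ is finite. Their bound, $\exp(\exp(r^{O(r\Delta^3)}))$, is to our knowledge the best available for general sequences when $r\geq3$. Gir\~ao and Janzer then settled the bipartite case.

\begin{theorem}[Gir\~ao--Janzer \cite{GJ}]\label{thm:GJ}
For each $r$ there is $C_r$ such that $\tau_r(\FF)\leq\exp(C_r\Delta)$ whenever $\FF$ is a $\Delta$-bounded sequence of bipartite graphs.
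\end{theorem}

Our main result is that this bound holds for all graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $\tau_r(\FF)\leq r^{Cr\Delta}$ for all $r\geq2$, $\Delta\geq1$ and all $\Delta$-bounded sequences of graphs $\FF$.
\end{theorem}

This proves Conjecture \ref{con:GS}, and by the lower bound from \cite{GS} the linear dependence of the exponent on $\Delta$ cannot be improved. The result is new even for $r=2$.

We also sharpen Theorem \ref{thm:GJ} in its own setting. For fixed $\Delta$, the argument in \cite{GJ} gives a bound that is at least exponential in $r$, whereas the truth is polynomial.

\begin{theorem}\label{thm:bip}
There is an absolute constant $C$ such that $\tau_r(\FF)\leq r^{C\Delta}$ for all $r\geq2$, $\Delta\geq1$ and all $\Delta$-bounded sequences of bipartite graphs $\FF$.
\end{theorem}

The proof of Theorem \ref{thm:main} works equally well for $k$-uniform hypergraphs, or \emph{$k$-graphs}. Two vertices of a $k$-graph are \emph{neighbours} if some edge contains both, and the $k$-graph is \emph{$\Delta$-bounded} if no vertex has more than $\Delta$ neighbours. (A $k$-graph of maximum degree $d$ is thus $(k-1)d$-bounded.) We define $\Delta$-bounded sequences and $\tau_r(\FF)$ as before, now colouring complete $k$-graphs. Let $R_r^{(k)}(t)$ be the $r$-colour Ramsey number of the complete $k$-graph on $t$ vertices.

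\begin{theorem}\label{thm:hyper}
There is an absolute constant $C\in\mathbb N$ such that, for all $k,r\geq2$ and $\Delta\geq k-1$, every $\Delta$-bounded sequence of $k$-graphs $\FF$ satisfies
\[
\tau_r(\FF)\leq R_r^{(k)}(C\Delta)^{20k}.
\]
\end{theorem}

Since $R_r^{(2)}(t)\leq r^{rt}$, this implies Theorem \ref{thm:main}. For $k\geq3$, bounded partitions into tight cycles were found by Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS}, with better bounds by Bandyopadhyay and Lo \cite{BL}. We know of no earlier proof that $\tau_r(\FF)$ is finite for all $\Delta$-bounded sequences of $k$-graphs.

\subsection{Ramsey numbers and lower bounds}

As explained in \cite{GJ}, tiling bounds imply linear bounds on the Ramsey numbers of bounded-degree graphs. Very recently, Dragani\'c and Sudakov \cite{DS} proved that an $n$-vertex graph of maximum degree $\Delta$ has $r$-colour Ramsey number at most $r^{8r\Delta}n$. Theorem \ref{thm:main} is the tiling version of their result, and their embedding method is an essential ingredient of our proof. Applying the Ramsey bound repeatedly is not enough, since the number of tiles then grows logarithmically with the order of the host graph.

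Ramsey numbers also show that our bounds have the right form. Let $F_i$ be edgeless for $i\leq\Delta$, and a clique on $\Delta+1$ vertices together with isolated vertices for $i>\Delta$. In a colouring with no monochromatic clique of this size, every tile has at most $\Delta$ vertices. Hence the largest tiling number of a $\Delta$-bounded sequence of $k$-graphs lies between
\[
\frac{R_r^{(k)}(\Delta+1)-1}{\Delta}\qquad\text{and}\qquad R_r^{(k)}(C\Delta)^{20k}.
\]
For bipartite sequences, use $K_{\Delta,\Delta}$ in place of the clique. If $n\leq\frac{\Delta}{3}r^{(\Delta-1)/2}$, then the expected number of monochromatic copies of $K_{\Delta,\Delta}$ in a random $r$-colouring of $K_n$ is at most $(en/\Delta)^{2\Delta}r^{1-\Delta^2}<1$. This gives $\tau_r(\FF)=\Omega(r^{(\Delta-1)/2})$, so for $\Delta\geq2$ Theorem \ref{thm:bip} is best possible apart from the value of $C$.

\subsection{Outline of the proof}

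We describe the case of graphs. The overall scheme is the iterated absorption of \cite{BCFPS,CM}, which goes back to \cite{EGP}. We set aside an absorber, which contains a large set $B_1$ and can still be tiled after any part of $B_1$ is deleted. We then tile nearly all other vertices greedily. Some of the remaining vertices can be covered by a few tiles that borrow vertices from $B_1$. Among the others we repeat the construction, obtaining $B_2$, and so on. The absorbers in \cite{CM} come from regularity and the blow-up lemma. Ours come directly from a Ramsey bound, applied to a member of $\FF$ into which a robustly matchable graph of Montgomery \cite{Mo} has been inserted. This is done in Subsection \ref{sec:absorb}.

The main task is to cover a small set $Z$ of vertices, each of which extends many red cliques in $B_1\cup\dots\cup B_j$. The embedding method of \cite{DS} is guided by one auxiliary clique $T$. In Subsection \ref{sec:embed} we give a rooted version of it. This produces a single tile through all those $z\in Z$ whose neighbourhood contains many suitable cliques joined to $T$.

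A random $T$ serves any given $z$ with reasonable probability, but a union bound over $Z$ would require about $\log|Z|$ choices of $T$. The key step, in Subsection \ref{sec:net}, is that $\exp(O_r(\Delta))$ choices serve all vertices at once. We prove this by simulating a random clique inside a vertex sample of bounded size. The sample does not depend on $T$, and $z$ has only boundedly many possible neighbourhoods in it.

Finally, vertices that cannot be covered in this way extend few cliques. So the weighted numbers of monochromatic cliques grow slowly as the sets $B_j$ are added, and Ramsey's theorem forces the process to stop. This is shown in Subsection \ref{sec:complete}. Theorem \ref{thm:bip} is proved in Section \ref{sec:bip}, using the same absorbers.

\medskip
\noindent\textbf{Notation.} We write $v(F)$ for the number of vertices of $F$ and $N_F(y)$ for the set of neighbours of $y$. Distances in a $k$-graph are measured in the graph that joins neighbours. A \emph{clique} is a vertex set all of whose $k$-subsets are edges; in particular, all sets of size less than $k$ are cliques. In unions and inclusions, a tuple stands for its set of entries. Logarithms are natural.

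\section{The proof of Theorem \ref{thm:hyper}}\label{sec:proof}

Fix $k,r\geq2$, $\Delta\geq k-1$ and a $\Delta$-bounded sequence of $k$-graphs $\FF$. Put
\[
\kappa=10\Delta^4\qquad\text{and}\qquad h=\binom{2\Delta}{k-1}.
\]

\subsection{Preliminaries}

Call a set of vertices \emph{scattered} if any two of them are at distance at least $5$. In a $\Delta$-bounded $k$-graph, a ball of radius $4$ has at most $5\Delta^4$ vertices. Therefore $F_{\kappa p}$ has a scattered set of size $p$ inside any set containing at least half of its vertices. If $F_{\kappa p}$ is a bipartite graph, we always choose this set inside one vertex class.

\begin{lemma}[Montgomery {\cite[Lemma 2.8]{Mo}}]\label{lem:template}
There is an absolute constant $d_0\in\mathbb N$ with the following property. For every $m\geq1$ there is a bipartite graph of maximum degree at most $d_0$, with classes $S$ and $Y_0\cup Y_1$, where $|S|=3m$ and $|Y_0|=|Y_1|=2m$, in which $S$ has a perfect matching to $Y_0\cup Y$ for every $Y\subset Y_1$ of size $m$.
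\end{lemma}

Montgomery proves this with maximum degree $40$ for large $m$. For the finitely many other values of $m$ we can take a complete bipartite graph.

The next notion is a weighted form of a device used by Conlon \cite{Co} and by Fox and Sudakov \cite{FS}. Let $\mu$ be a probability measure on a finite set $V$ and let $0<\lambda<1$. Suppose that some subsets of $V$ have been declared \emph{bad}, in such a way that supersets of bad sets are bad. For a tuple $x\in V^a$ with $0\leq a\leq\Delta$, let $\beta(x)$ be the probability that $x$, together with $\Delta-a$ independent samples from $\mu$, forms a bad set. We say that $x$ is \emph{safe} if $\beta(x)<\lambda^{\Delta-a}$. This does not depend on the order of the entries. A $\Delta$-tuple is \emph{sound} if all $2^\Delta$ of its subtuples, including the empty one, are safe.

\begin{lemma}\label{lem:safe}
\leavevmode
\begin{enumerate}[(a)]
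\item The entries of a safe tuple do not form a bad set.
\item If $x$ is safe and has length less than $\Delta$, then the set of $v$ for which $(x,v)$ is not safe has measure less than $\lambda$.
\item A tuple of $\Delta$ independent samples from $\mu$ fails to be sound with probability at most $(2/\lambda)^\Delta\beta(\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the entries of $x$ form a bad set, then $\beta(x)=1$, which gives (a). Part (b) follows from Markov's inequality, as $\beta(x)=\sum_v\mu(v)\beta(x,v)$. For (c), each subtuple $x$ satisfies $\E\beta(x)=\beta(\emptyset)$, so it is unsafe with probability at most $\lambda^{-\Delta}\beta(\emptyset)$.
\end{proof}

We need a standard consequence of Hoeffding's lemma.

\begin{lemma}\label{lem:max}
Suppose that each of the random variables $\xi_1,\dots,\xi_p$ is an average of $s$ independent random variables with values in $[0,1]$. Then
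\[
\E\max_i(\E\xi_i-\xi_i)\leq\sqrt{(\log p)/(2s)}.
\]
\end{lemma}

\begin{proof}
For $\theta>0$, Hoeffding's lemma gives $\E e^{\theta(\E\xi_i-\xi_i)}\leq e^{\theta^2/(8s)}$. By Jensen's inequality, the expected maximum is at most $(\log p)/\theta+\theta/(8s)$. Now optimize over $\theta$.
\end{proof}

The last lemma of this subsection collects some numerical facts.

\begin{lemma}\label{lem:numbers}
A set of size at most $\Delta$ has at most $h$ subsets of size less than $k$. Moreover, $8^h\geq32\Delta^4$ and $R_r^{(k)}(13\Delta)>\max\{r,8^h\}$.
\end{lemma}

\begin{proof}
We have $\sum_{j<k}\binom{\Delta}{j}\leq\binom{\Delta+k-1}{k-1}\leq h$. Also $h\geq2\Delta$, so $8^h\geq2^{4\Delta+1}\geq32\Delta^4$. Let $t=13\Delta$. Colouring each $k$-subset of $[r]$ by its least element shows that $R_r^{(k)}(t)>r$. Finally,
\[
\binom tk=\frac tk\binom{t-1}{k-1}\geq\frac tk6^{k-1}h\geq3ht.
\]
Hence, in a random $2$-colouring on $8^h$ vertices, the expected number of monochromatic cliques of size $t$ is at most $2/t!<1$.
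\end{proof}

\subsection{The absorbers and how they are used}\label{sec:absorb}

In this subsection, $G$ is an $r$-edge-coloured complete $k$-graph and $\rho$ is a positive integer with the following property.
\begin{itemize}
\item[$(*)$] If $H$ is a $d_0\Delta$-bounded $k$-graph, then every set of at least $\rho\,v(H)$ vertices of $G$ contains a monochromatic copy of $H$. If $\FF$ consists of bipartite graphs, this is required only for bipartite $H$.
\end{itemize}
Suitable values of $\rho$ will come from Corollary \ref{cor:ramsey} and Proposition \ref{prop:FS}. We begin with the usual greedy covering, noting that it can leave an exactly prescribed number of vertices.

\begin{lemma}\label{lem:greedy}
Let $W\subset V(G)$, let $K\geq1$, and let $m$ be an integer with $0\leq m\leq|W|\leq K(m+1)$. Then all but exactly $m$ vertices of $W$ can be tiled with at most $1+2\rho\log K$ tiles.
\end{lemma}

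\begin{proof}
While $u>m$ vertices remain, remove a tile with $\min\{u-m,\max\{1,\lfloor u/\rho\rfloor\}\}$ vertices. Every step but the last removes at least $u/(2\rho)$ vertices. So if there are $p\geq1$ steps, then $m+1\leq e^{-(p-1)/(2\rho)}|W|$.
\end{proof}

The next lemma provides the absorbers.

\begin{lemma}\label{lem:absorber}
Every non-empty set $W\subset V(G)$ has disjoint subsets $A$ and $B$ such that $|B|\geq|W|/(8\kappa\rho)$ and, for every $B'\subset B$, the set $A\cup B'$ has a tiling with at most $2+2\rho$ tiles.
\end{lemma}

\begin{proof}
Let $m=\lfloor|W|/(4\kappa\rho)\rfloor$. If $m=0$, let $A$ be empty and let $B$ be a single vertex. Otherwise $m\geq|W|/(8\kappa\rho)$. Take a scattered set $S$ of size $3m$ in $F=F_{3\kappa m}$, and identify it with the class $S$ of the graph $\Gamma$ from Lemma \ref{lem:template}. Form a $k$-graph $F^+$ from $F-S$ by adding $Y_0\cup Y_1$ as new vertices, and adding the edge $(e\setminus\{x\})\cup\{y\}$ whenever $x\in S$, $x\in e\in E(F)$ and $xy\in E(\Gamma)$.

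A new vertex has at most $d_0\Delta$ neighbours. A vertex of $F-S$ has at most one $F$-neighbour in $S$, so it has at most $\Delta-1+d_0\leq d_0\Delta$ neighbours in $F^+$. If $F$ is a bipartite graph, then so is $F^+$. As $v(F^+)\leq4\kappa m$, there is a monochromatic copy of $F^+$ in $W$, and we identify $F^+$ with this copy. For each $Y\subset Y_1$ of size $m$, the matching given by Lemma \ref{lem:template} shows that $V(F^+)\setminus(Y_1\setminus Y)$ is the vertex set of a tile isomorphic to $F$.

Let $B\subset Y_1$ have size $m$ and let $A=V(F^+)\setminus B$. For $B'\subset B$, the set $(Y_1\setminus B)\cup B'$ has between $m$ and $2m$ vertices. By Lemma \ref{lem:greedy}, at most $1+2\rho$ tiles cover all of it except for a set $Y$ of size $m$. The rest of $A\cup B'$ is then a single tile.
\end{proof}

A \emph{system} is a sequence $\BB=(B_1,\dots,B_j)$ of pairwise disjoint non-empty subsets of $V(G)$, where $j\geq1$. We write $V(\BB)=\bigcup_iB_i$ and $b(\BB)=\min_i|B_i|$.

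\begin{definition}\label{def:cover}
A set $P\subset V(G)\setminus V(\BB)$ is \emph{$(s,K)$-coverable from $\BB$} if the following holds whenever $Z\subset P$ and $U\subset V(\BB)$ satisfy $|U|+\kappa|Z|\leq b(\BB)/K$. There are at most $s$ disjoint tiles which cover $Z$, lie in $Z\cup(V(\BB)\setminus U)$, and have at most $\kappa|Z|$ vertices in total.
\end{definition}

If $P_1$ is $(s_1,K)$-coverable and $P_2$ is $(s_2,K)$-coverable, then $P_1\cup P_2$ is $(s_1+s_2,K)$-coverable. Indeed, we can cover $Z\cap P_1$, add the vertices used in $V(\BB)$ to $U$, and then cover $Z\setminus P_1$.

To run the absorption we define, by recursion on the length, a class of \emph{admissible} systems and a vertex set $P(\BB)$ for each of them. We are free to choose the sets $P(\BB)$, and they determine admissibility as follows. Every system of length one is admissible. A system $(B_1,\dots,B_{j+1})$ is admissible if $(B_1,\dots,B_j)$ is admissible and $B_{j+1}$ is disjoint from $P(B_1,\dots,B_i)$ for all $i\leq j$.

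\begin{lemma}\label{lem:iterate}
Let $M,s,K\geq1$. Suppose that the sets $P(\BB)$ can be chosen so that every admissible system $\BB$ has length at most $M$ and $P(\BB)$ is $(s,K)$-coverable from $\BB$. Then $V(G)$ has a tiling with at most $M\big(s+7\rho\log(8\kappa^2\rho K)\big)$ tiles.
\end{lemma}

\begin{proof}
Let $W_1=V(G)$. Given a non-empty set $W_j$, take $A_j,B_j\subset W_j$ from Lemma \ref{lem:absorber}. By Lemma \ref{lem:greedy}, at most $1+2\rho\log(8\kappa^2\rho K)$ tiles cover all of $W_j\setminus(A_j\cup B_j)$ except for a set $W_j'$ with $|W_j'|\leq|B_j|/(\kappa K)$. Put
\[
Z_j=W_j'\cap P(B_1,\dots,B_j)\qquad\text{and}\qquad W_{j+1}=W_j'\setminus Z_j.
\]
The systems $(B_1,\dots,B_j)$ are admissible, so $W_{J+1}=\emptyset$ for some $J\leq M$. Also $|B_1|\geq\dots\geq|B_J|$. The vertices not yet covered are exactly those in the sets $A_j$, $B_j$ and $Z_j$.

We cover $Z_J,Z_{J-1},\dots,Z_1$ in this order, using Definition \ref{def:cover} with the system $(B_1,\dots,B_j)$ for $Z_j$. When we reach $Z_j$, let $U$ be the set of vertices of $B_1\cup\dots\cup B_j$ that have been used. Since $Z_j,\dots,Z_J$ are disjoint subsets of $W_j'$,
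\[
|U|+\kappa|Z_j|\leq\kappa|W_j'|\leq|B_j|/K,
\]
so $Z_j$ can indeed be covered with at most $s$ further tiles. At the end, we tile each $A_j$ together with the unused part of $B_j$. Each index $j$ accounts for at most $s+3+2\rho+2\rho\log(8\kappa^2\rho K)$ tiles, and the lemma follows.
\end{proof}

\subsection{Embedding with prescribed roots}\label{sec:embed}

The embedding in rounds used in this subsection, and the count of obstructions behind it, are due to Dragani\'c and Sudakov \cite[Sections 2 and 3.4]{DS}. We need a version with weights and with many prescribed vertices, so we give the details.

Let $G$ be a $k$-graph, let $\mu$ be a probability measure on $V(G)$, and let $L\geq8^h$ be an integer. Put $\gamma=L^{-8}$ and $\lambda=\gamma/(2\Delta)$. For a tuple of vertices $T=(t_1,\dots,t_{3\Delta})$, write $T_{>i}=\{t_{i+1},\dots,t_{3\Delta}\}$. For $1\leq i\leq3\Delta$ and a family $\XX$ of vertex sets, let
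\[
V_i(\XX)=\{v\in V(G): X\cup\{v\}\cup T_{>i}\text{ is a clique for all }X\in\XX\}.
\]
For $Y\subset V(G)$, let $D_i(Y)$ be the union of those sets $V_i(\XX)$ which have measure less than $\gamma$, where $\XX$ ranges over all families of subsets of $Y$ of size less than $k$. We declare $Y$ to be \emph{$T$-bad} if $t_i\in D_i(Y)$ for at least $2\Delta$ indices $i$. Supersets of $T$-bad sets are $T$-bad, so we may speak of $T$-safe and $T$-sound tuples, with respect to $\mu$ and $\lambda$.

\begin{lemma}\label{lem:sound}
Let $T$ and $Q$ be random tuples of $3\Delta$ and $\Delta$ vertices, whose joint distribution is at most $L^{4\Delta}$ times the product measure $\mu^{4\Delta}$. Then $Q$ is $T$-sound with probability at least $1-L^{-2}$.
\end{lemma}

\begin{proof}
Suppose first that all $4\Delta$ entries are independent samples from $\mu$. If $|Y|\leq\Delta$, then $\mu(D_i(Y))\leq2^h\gamma$ by Lemma \ref{lem:numbers}, and $D_i(Y)$ depends on $T$ only through $T_{>i}$. Exposing $t_{3\Delta},\dots,t_1$ in this order, we see that any such $Y$ is $T$-bad with probability at most $2^{3\Delta}(2^h\gamma)^{2\Delta}$. This also bounds the average of $\beta(\emptyset)$ over $T$. By Lemma \ref{lem:safe}(c), $Q$ fails to be $T$-sound with probability at most
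\[
(4\Delta/\gamma)^\Delta\,2^{3\Delta}(2^h\gamma)^{2\Delta}=(32\Delta\cdot4^h\gamma)^\Delta\leq L^{-6\Delta}.
\]
For the given distribution, the failure probability is therefore at most $L^{-2\Delta}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $T$ forms a clique and that the empty tuple is $T$-safe. Let $S$ be a scattered set in a $\Delta$-bounded $k$-graph $F$, and let $U\subset V(G)$ satisfy
\[
\mu(U)+v(F)\max_v\mu(v)\leq\gamma/2.
\]
For each $y\in S$, let $z_y$ be a vertex and let $Q_y$ be a $T$-sound $\Delta$-tuple such that $Q_y\cup T$ is a clique. Assume that the sets $Q_y\cup\{z_y\}$ are pairwise disjoint cliques of size $\Delta+1$. Then there is an embedding of $F$ in $G$ which maps each $y\in S$ to $z_y$, maps $N_F(y)$ into $Q_y$, and maps all other vertices to vertices of positive measure outside $U$.
\end{lemma}

\begin{proof}
Map each $y\in S$ to $z_y$, and map $N_F(y)$ injectively into $Q_y$. This embeds every edge that meets $S$. We extend this injective map $\varphi$ in rounds $1,\dots,3\Delta$. For an edge $e$, let $\varphi(e)$ be the set of images of its currently embedded vertices. During round $i$ we maintain the following properties.
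\begin{enumerate}
\item For each unembedded vertex, the images of its embedded neighbours form a $T$-safe tuple.
\item For each edge $e$ disjoint from $S$, the set $\varphi(e)\cup T_{>i}$ is a clique.
\end{enumerate}
Both hold initially, with $i=0$. Indeed, as $S$ is scattered, an unembedded vertex has neighbours in at most one of the sets $N_F(y)$ and none in $S$, and an edge meets at most one of the sets $N_F(y)$. Note that (2) is preserved when $i$ increases.

In round $i$, we consider each unembedded vertex $u$ once, in any order. Let $\XX=\{\varphi(e):u\in e\in E(F)\}$ at the moment when $u$ is considered. If $\mu(V_i(\XX))<\gamma$, we skip $u$. Otherwise we map $u$ to a vertex of $V_i(\XX)$, which preserves (2). The vertices that are in $U$ or already used have measure at most $\gamma/2$. By Lemma \ref{lem:safe}(b), the images that would violate (1) have measure less than $\Delta\lambda=\gamma/2$. So some vertex of positive measure is available.

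Suppose that $u$ is never embedded, and let $Y$ be the final set of images of its embedded neighbours. There are at least $2\Delta$ rounds in which no neighbour of $u$ is embedded. In such a round $i$, the family $\XX$ is the same as at the end of round $i-1$. By (2), $X\cup\{t_i\}\cup T_{>i}$ is then a clique for all $X\in\XX$, that is, $t_i\in V_i(\XX)$. The members of $\XX$ are subsets of $Y$ of size less than $k$, and $u$ was skipped, so $t_i\in D_i(Y)$. Thus $Y$ is $T$-bad, contrary to (1) and Lemma \ref{lem:safe}(a).

Hence all vertices are embedded. By (2), every edge disjoint from $S$ is mapped to a clique of size $k$, which is an edge of $G$.
\end{proof}

Taking $S=\emptyset$ recovers a Ramsey bound of the kind proved in \cite{DS}.

\begin{corollary}\label{cor:ramsey}
Let $M=R_r^{(k)}(13\Delta)$ and let $H$ be a $\Delta$-bounded $k$-graph. Every $r$-edge-coloured complete $k$-graph on $n\geq M^{17}v(H)$ vertices contains a monochromatic copy of $H$.
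\end{corollary}

\begin{proof}
Let $\mu$ be uniform and let $L=M^2$. Every set of $M$ vertices contains a monochromatic clique of size $4\Delta$, so there are at least $\binom n{4\Delta}/\binom M{4\Delta}\geq(n/M)^{4\Delta}$ such cliques. Since $r\leq M$, some colour class has at least $(n/L)^{4\Delta}$ of them. Lemma \ref{lem:sound} applies to a uniformly random ordered clique $(T,Q)$ of size $4\Delta$ in this colour class. So there is a clique $T$ for which the empty tuple is $T$-safe. As $v(H)/n\leq\gamma/2$, we can apply Lemma \ref{lem:extend} with $S=U=\emptyset$.
\end{proof}

\subsection{Few auxiliary cliques suffice}\label{sec:net}

We keep the notation $G,\mu,L,\gamma$ of the previous subsection. An \emph{$L$-spread clique} is a random tuple $(u_1,\dots,u_{4\Delta})$ of distinct vertices which always forms a clique in $G$ and satisfies
\[
\PP(u_i=v\mid u_1,\dots,u_{i-1})\leq L\mu(v)\qquad\text{for all }i\text{ and }v.
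\]
We write it as $(T,Q)$, where $Q=(q_1,\dots,q_\Delta)$ consists of the last $\Delta$ entries. Its distribution is at most $L^{4\Delta}\mu^{4\Delta}$, so Lemma \ref{lem:sound} applies. For a vertex $z$ and a possible value of $T$, define
\[
f_z(T)=\PP(Q\text{ is $T$-sound and }Q\cup\{z\}\text{ is a clique}\mid T).
\]

The following lemma is the heart of the proof. It is in the spirit of the $\varepsilon$-net theorem \cite{HW} and of the sampling estimates for the cut norm in \cite{AFKK}. Note that the bound does not depend on $|P|$.

\begin{lemma}\label{lem:net}
Let $(T,Q)$ be an $L$-spread clique. Let $P$ be a set of vertices with $\mu(P)=0$ such that $\PP(Q\cup\{z\}\text{ is a clique})\geq1/L$ for all $z\in P$. Then there are $s=L^{2k+1}$ possible values $T^1,\dots,T^s$ of $T$ such that every $z\in P$ satisfies $f_z(T^j)\geq1/(4L)$ for some $j$.
\end{lemma}

\begin{proof}
We may assume that $P\neq\emptyset$. By Lemma \ref{lem:sound}, for all $z\in P$ we have
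\begin{equation}\label{eq:mean}
\E f_z(T)\geq L^{-1}-L^{-2}\geq1/(2L).
\end{equation}

Let $\mathbf v$ be an array of independent samples from $\mu$, with $\Delta$ rows and $\Delta L$ columns. Given a value of $T$, we try to generate $Q$ from $\mathbf v$ by rejection sampling. Suppose that $q_1,\dots,q_{a-1}$ have been generated, and let $p$ be the conditional distribution of $q_a$ given these values and $T$. Go along row $a$, accepting an entry $v$ with probability $p(v)/(L\mu(v))\leq1$, using a fresh coin each time. Let $q_a$ be the first accepted entry. If there is none, the procedure fails.

Over the choice of $\mathbf v$ and the coins, each trial accepts with probability exactly $1/L$, and the accepted vertex has distribution $p$. So the procedure succeeds with probability
\[
\sigma=\big(1-(1-1/L)^{\Delta L}\big)^\Delta\geq1-\Delta e^{-\Delta}\geq1/2,
\]
and, conditioned on success, its output has the distribution of $Q$ given $T$. Let $g_z(T,\mathbf v)$ be the probability, over the coins alone, that the procedure succeeds and outputs a $T$-sound tuple which forms a clique with $z$. Then
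\begin{equation}\label{eq:simulate}
\E_{\mathbf v}\,g_z(T,\mathbf v)=\sigma f_z(T).
\end{equation}

Fix $\mathbf v$. Whatever the value of $T$, any output is a clique made of entries of $\mathbf v$, and no $z\in P$ is such an entry. So the function $g_z(\cdot,\mathbf v)$ is determined by the family of those $(k-1)$-sets of entries of $\mathbf v$ which form an edge with $z$. There are at most $(\Delta^2L)^{k-1}\leq L^{2k-2}$ sets of $k-1$ entries. Hence, as $z$ ranges over $P$, we obtain at most $2^{L^{2k-2}}$ different functions. Let $T^1,\dots,T^s$ be independent copies of $T$, also independent of $\mathbf v$. By Lemma \ref{lem:max} and $L\geq32$,
\[
\E_{T^1,\dots,T^s}\max_{z\in P}\Big(\E_T\,g_z(T,\mathbf v)-\frac1s\sum_{j=1}^sg_z(T^j,\mathbf v)\Big)\leq\sqrt{\frac{L^{2k-2}}{2s}}\leq\frac1{8L}.
\]
Now average over $\mathbf v$. Moving this average inside the maximum cannot increase the left-hand side, so \eqref{eq:simulate} gives
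\[
\E_{T^1,\dots,T^s}\max_{z\in P}\Big(\E f_z(T)-\frac1s\sum_{j=1}^sf_z(T^j)\Big)\leq\frac1{8\sigma L}\leq\frac1{4L}.
\]
Choose an outcome in which the maximum is at most $1/(4L)$. By \eqref{eq:mean}, for every $z\in P$ the average of the numbers $f_z(T^j)$ is at least $1/(4L)$.
\end{proof}

For a system $\BB=(B_1,\dots,B_j)$, let $\mu_\BB$ be the average of the uniform probability measures on $B_1,\dots,B_j$. Its support is $V(\BB)$, and every vertex has measure at most $1/b(\BB)$.

\begin{lemma}\label{lem:cover}
Let $\BB$ be a system in an $r$-edge-coloured complete $k$-graph, and let $(T,Q)$ be an $L$-spread clique in colour $c$ with respect to $\mu_\BB$. Let $P$ be a set disjoint from $V(\BB)$ such that, for each $z\in P$, the set $Q\cup\{z\}$ is a clique in colour $c$ with probability at least $1/L$. Then $P$ is $(L^{2k+1},2L^8)$-coverable from $\BB$.
\end{lemma}

\begin{proof}
We work in the $k$-graph formed by the edges of colour $c$, with $\mu=\mu_\BB$. By Lemma \ref{lem:net} and the remark after Definition \ref{def:cover}, it is enough to fix a value of $T$ and show that $\{z\in P:f_z(T)\geq1/(4L)\}$ is $(1,2/\gamma)$-coverable. So let $Z$ be a non-empty subset of this set, and let $U\subset V(\BB)$ satisfy $|U|+\kappa|Z|\leq\gamma\,b(\BB)/2$.

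We choose tuples $Q_z$ for $z\in Z$ one at a time. The union of $U$ and the tuples already chosen has size at most $|U|+\Delta|Z|$, and hence measure at most $\gamma/2$. Given $T$, the probability that $Q$ meets this union is at most $\Delta L\gamma/2<1/(4L)$. Therefore some possible value $Q_z$ of $Q$ avoids the union, is $T$-sound, and forms a clique with $z$. It lies in $V(\BB)$ and also forms a clique with $T$.

Since a $T$-sound tuple exists, the empty tuple is $T$-safe. Take a scattered set of size $|Z|$ in $F=F_{\kappa|Z|}$, and match it arbitrarily to $Z$. As $\mu(U)+v(F)/b(\BB)\leq\gamma/2$, Lemma \ref{lem:extend} gives a copy of $F$ which covers $Z$ and lies in $Z\cup(V(\BB)\setminus U)$.
\end{proof}

\subsection{Completing the proof}\label{sec:complete}

Let $G$ be an $r$-edge-coloured complete $k$-graph, and put
\[
M=R_r^{(k)}(13d_0\Delta),\qquad L=M^7,\qquad\theta_\ell=M^{12\Delta-2\ell}.
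\]
By Lemma \ref{lem:numbers}, $M>r$ and $M>8^h\geq32\Delta^4$. Corollary \ref{cor:ramsey}, with $d_0\Delta$ in place of $\Delta$, shows that $(*)$ holds with $\rho=M^{17}$. It remains to choose the sets $P(\BB)$.

Given a system $\BB=(B_1,\dots,B_j)$, give each $v\in B_i$ the weight $\omega(v)=1/|B_i|$. The weight $\omega(I)$ of a clique $I\subset V(\BB)$ is the product of the weights of its vertices, and the weight of a family of cliques is the sum of the weights of its members. Let $\KK_{c,\ell}$ be the family of cliques of size $\ell$ and colour $c$ in $V(\BB)$ with at most one vertex in each $B_i$, and let $a_{c,\ell}(\BB)$ be its weight. Thus $a_{c,\ell}(\BB)$ is the expected number of cliques of size $\ell$ and colour $c$ that we see on picking one vertex from each $B_i$, uniformly and independently.

Say that $z\notin V(\BB)$ \emph{extends} $I\in\KK_{c,\ell}$ if $I\cup\{z\}$ is a clique in colour $c$. Let $P_{c,\ell}(\BB)$ be the set of $z\notin V(\BB)$ for which the members of $\KK_{c,\ell}$ extended by $z$ have total weight at least $\theta_\ell/M^3$. We define
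\[
P(\BB)=\bigcup_{c\in[r]}\ \bigcup_{4\Delta\leq\ell<8\Delta}P_{c,\ell}(\BB).
\]

\begin{lemma}\label{lem:length}
Every admissible system $\BB$ has length less than $M$, and satisfies $a_{c,\ell}(\BB)\leq\theta_\ell$ for all colours $c$ and all $\ell\leq8\Delta$.
\end{lemma}

\begin{proof}
Let $\BB=(B_1,\dots,B_j)$ be admissible, and suppose first that $j\leq M$. For $\ell\leq4\Delta$ we have $a_{c,\ell}(\BB)\leq M^\ell\leq\theta_\ell$. Now let $4\Delta<\ell\leq8\Delta$. We have $a_{c,\ell}(B_1)=0$. When $B_{i+1}$ is added to $(B_1,\dots,B_i)$, the quantity $a_{c,\ell}$ increases by the average, over $z\in B_{i+1}$, of the weight of the members of $\KK_{c,\ell-1}$ extended by $z$. By admissibility, this is less than $\theta_{\ell-1}/M^3=\theta_\ell/M$. Hence $a_{c,\ell}(\BB)\leq\theta_\ell$.

If $j=M$, then any choice of one vertex from each $B_i$ contains a monochromatic clique of size $8\Delta$. This gives
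\[
1\leq\sum_ca_{c,8\Delta}(\BB)\leq rM^{-4\Delta}<1,
\]
a contradiction. Initial segments of admissible systems are admissible, so $j>M$ is impossible too.
\end{proof}

\begin{lemma}\label{lem:coverable}
If $\BB$ is admissible, $c\in[r]$ and $4\Delta\leq\ell<8\Delta$, then $P_{c,\ell}(\BB)$ is $(L^{2k+1},2L^8)$-coverable from $\BB$.
\end{lemma}

\begin{proof}
We may assume that $P_{c,\ell}(\BB)\neq\emptyset$. Start with $\KK=\KK_{c,\ell}$ and repeat the following step as long as possible. If some $(\ell-1)$-set $I$ lies in a member of $\KK$ and
\[
\sum_{v:\,I\cup\{v\}\in\KK}\omega(v)<M^{-6},
\]
then delete all members containing $I$. Each such $I$ belongs to $\KK_{c,\ell-1}$, is used at most once, and causes a loss of weight less than $M^{-6}\omega(I)$. By Lemma \ref{lem:length}, the total loss is at most $M^{-6}\theta_{\ell-1}=M^{-4}\theta_\ell$. So every $z\in P_{c,\ell}(\BB)$ extends members of the final family $\KK$ of total weight at least $(M^{-3}-M^{-4})\theta_\ell\geq M^{-4}\theta_\ell$. On the other hand, $\KK$ has weight at most $\theta_\ell$.

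Choose a member of $\KK$ with probability proportional to its weight, and list its vertices in uniformly random order as $u_1,\dots,u_\ell$. Each $z\in P_{c,\ell}(\BB)$ extends it with probability at least $M^{-4}\geq1/L$. Conditioned on all the other entries, $u_i$ is distributed in proportion to $\omega$ on a set of vertices whose weights sum to at least $M^{-6}$. So it equals any given $v\in V(\BB)$ with conditional probability at most
\[
M^6\omega(v)\leq M^7\mu_\BB(v)=L\mu_\BB(v),
\]
where we used that $\BB$ has length less than $M$. By averaging, the same bound holds if we condition only on $u_1,\dots,u_{i-1}$. Hence $(u_1,\dots,u_{4\Delta})$ is an $L$-spread clique, and Lemma \ref{lem:cover} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
By Lemma \ref{lem:coverable}, for admissible $\BB$ the set $P(\BB)$ is $(s,K)$-coverable with $s=4\Delta rL^{2k+1}\leq M^{14k+9}$ and $K=2M^{56}$. Since $8\kappa^2\rho K\leq M^{76}$ and $M>64$, we have $7\rho\log(8\kappa^2\rho K)\leq M^{20}$. Lemmas \ref{lem:length} and \ref{lem:iterate} now give a tiling of $V(G)$ with at most $M(M^{14k+9}+M^{20})\leq M^{20k}$ tiles. Thus the theorem holds with $C=13d_0$.
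\end{proof}

\section{The proof of Theorem \ref{thm:bip}}\label{sec:bip}

Now let $k=2$ and let every $F_i$ be bipartite. We apply Lemma \ref{lem:iterate} with a different choice of the sets $P(\BB)$. The constant $\rho$ is supplied by the following density theorem.

\begin{proposition}[Fox--Sudakov \cite{FS}]\label{prop:FS}
Let $H$ be a bipartite graph of maximum degree at most $D$, where $D\geq1$, and let $0<\varepsilon\leq1$. Every graph with $n\geq32D\varepsilon^{-D}v(H)$ vertices and at least $\varepsilon\binom n2$ edges contains $H$.
\end{proposition}

Applied to the most frequent colour, this gives $(*)$ with $\rho=32d_0\Delta r^{d_0\Delta}$. Put $\alpha=\frac12(2r)^{-\Delta}$, and note that $1/\alpha\geq8\Delta$. The next lemma uses dependent random choice, as in \cite{FS,GJ}.

\begin{lemma}\label{lem:bip}
Let $\BB=(B_1,\dots,B_j)$ be a system with $j\geq2$. Let $H$ be a bipartite graph with classes $B_1$ and $B_j$ and at least $|B_1||B_j|/(2r)$ edges, all of colour $c$. Then there is a set $E\subset B_1$ with $|E|\geq\alpha|B_1|$, containing no isolated vertex of $H$, such that
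\[
P=\{z\notin V(\BB): z\text{ sends at least }|E|/(2r)\text{ edges of colour }c\text{ to }E\}
\]
is $(1,\alpha^{-6})$-coverable from $\BB$.
\end{lemma}

\begin{proof}
Call a subset of $B_1$ bad if it has fewer than $\alpha^5|B_j|$ common $H$-neighbours in $B_j$. Let $E$ be the common $H$-neighbourhood of $\Delta$ independent uniformly random vertices of $B_j$. By convexity, $\E|E|\geq2\alpha|B_1|$, so $|E|\geq\alpha|B_1|$ with probability at least $\alpha$. The expected number of $\Delta$-tuples in $E$ that form a bad set is at most $\alpha^{5\Delta}|B_1|^\Delta$, so with probability at least $1-\alpha/2$ there are at most $2\alpha^{5\Delta-1}|B_1|^\Delta$ of them. Fix an outcome with both properties.

Define safe and sound tuples in $E$ using the uniform measure on $E$ and $\lambda=1/(2\Delta)$. Then $\beta(\emptyset)\leq2\alpha^{4\Delta-1}\leq2\alpha^{3\Delta}$. By Lemma \ref{lem:safe}(c), a uniformly random $\Delta$-tuple in $E$ fails to be sound with probability at most $2(4\Delta)^\Delta\alpha^{3\Delta}\leq\alpha$. In particular, the empty tuple is safe.

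Let $Z\subset P$ be non-empty and let $U\subset V(\BB)$ satisfy $|U|+\kappa|Z|\leq\alpha^6b(\BB)$. Note that $\alpha^6b(\BB)\leq\alpha^5|E|$. We choose tuples $Q_z$ in $E$, for $z\in Z$, one at a time. A random $\Delta$-tuple in $E$ is joined completely to $z$ in colour $c$ with probability at least $2\alpha$. The probability that it has a repeated entry, or meets $U$ or an earlier tuple, is at most $\Delta(|U|+\Delta|Z|)/|E|\leq\Delta\alpha^5<\alpha$. So we can choose the $Q_z$ to be sound and pairwise disjoint, each consisting of $\Delta$ distinct neighbours of $z$ in colour $c$ outside $U$.

Let $F=F_{\kappa|Z|}$ have classes $X$ and $Y$, labelled so that $Y$ contains a scattered set $S$ of size $|Z|$. Map $S$ bijectively to $Z$, and if $y$ is mapped to $z$, map $N_F(y)$ injectively into $Q_z$. For every vertex of $Y\setminus S$, the images of its embedded neighbours now form a safe tuple. Embed the rest of $X$ in $E\setminus U$, one vertex at a time, preserving this property. By Lemma \ref{lem:safe}(b), at each step the unavailable vertices form a proportion at most $\Delta\lambda+\alpha^5<1$ of $E$.

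By Lemma \ref{lem:safe}(a), the image of the neighbourhood of each vertex of $Y\setminus S$ now has at least $\alpha^5|B_j|>|U|+v(F)$ common $H$-neighbours in $B_j$. We can therefore embed $Y\setminus S$ greedily in $B_j\setminus U$, which gives the required tile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Put $P(B_1)=\emptyset$ for all systems of length one. To each admissible system $(B_1,\dots,B_j)$ with $j\geq2$ we attach a colour $c_j$ and a set $E_j\subset B_1$ with $|E_j|\geq\alpha|B_1|$, and we let $P(B_1,\dots,B_j)$ be the corresponding set $P$ from Lemma \ref{lem:bip}. We do this recursively, ensuring that sets $E_i$ with the same colour, attached to different initial segments of one system, are disjoint.

Suppose that $(c_i,E_i)$ has been chosen for $2\leq i<j$. Call an edge $zu$ with $z\in B_j$ and $u\in B_1$ \emph{old} if, for some such $i$, it has colour $c_i$ and $u\in E_i$. By admissibility, each $z\in B_j$ lies in at most
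\[
\sum_{2\leq i<j}\frac{|E_i|}{2r}\leq\frac{r|B_1|}{2r}=\frac{|B_1|}2
\]
old edges. Hence some colour $c_j$ appears on at least $|B_1||B_j|/(2r)$ edges between $B_1$ and $B_j$ that are not old. Apply Lemma \ref{lem:bip} to the graph $H$ formed by these edges, and let $E_j$ be the resulting set. If $i<j$ and $c_i=c_j$, then the vertices of $E_i$ are isolated in $H$, so $E_j\cap E_i=\emptyset$, as required.

Each vertex of $B_1$ lies in at most $r$ of the sets $E_i$, so an admissible system has length at most $1+r/\alpha$. Lemma \ref{lem:iterate} with $s=1$ and $K=\alpha^{-6}$ yields
\[
\tau_r(\FF)\leq(1+r/\alpha)\big(1+7\rho\log(8\kappa^2\rho\alpha^{-6})\big)=r^{O(\Delta)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

For $\Delta\geq2$, product colourings give $R_r^{(2)}(\Delta+1)\geq2^{\Omega(r\Delta)}$. The largest tiling number of a $\Delta$-bounded sequence of graphs therefore lies between $2^{\Omega(r\Delta)}$ and $2^{O(r\Delta\log r)}$. By Theorem \ref{thm:hyper} and the lower bound in the introduction, determining the order of the exponent when both $r$ and $\Delta$ grow is essentially the same problem as for the Ramsey numbers of cliques.

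We have not tried to optimize the absolute constants. In the bipartite case, it is natural to ask whether the tiling number can match the Ramsey bound of Proposition \ref{prop:FS} more closely.

\begin{problem}
Is $\tau_r(\FF)\leq r^{(1+o(1))\Delta}$ for all $\Delta$-bounded sequences of bipartite graphs, where the $o(1)$ term tends to zero as $\Delta\to\infty$?
\end{problem}

Finally, Corsten and Mendon\c ca \cite{CM} asked whether the tiling number is finite for sequences of bounded degeneracy whose maximum degree grows sufficiently slowly. Our argument does not answer this, because it places the leftover vertices on a scattered set, and such a set need not have linear size when the maximum degree is unbounded.

\end{document}
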